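\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Convex sets in $\R^d$ with the $T(d+1)$-property can be pierced by polynomially many hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $k$ members of a finite family of convex sets in $\R^d$ meet a common hyperplane. We show that $O(d^{5/2})$ hyperplanes pierce the family if $k=d+1$, and that the optimal number is $\Theta(d^{3/2})$ if $k=2d$. Thus the constant in a 1995 theorem of Alon and Kalai grows polynomially with the dimension. We also solve asymptotically a 1980 problem of Katchalski and Liu: for fixed $d\ge2$ and large $k$, the fraction of the family that one hyperplane is guaranteed to meet is $1-(d-1+o(1))(\ln k)/k$.
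\end{abstract}

\section{Introduction}
Throughout, $d\ge 2$, and a {\em family} is a finite list of non-empty convex sets in $\R^d$. A {\em transversal} of a family is a hyperplane meeting all of its members. A family has the {\em $T(k)$-property} if each subfamily of size at most $k$ has a transversal. This is a restriction only when $k>d$. It has been known since Santal\'o \cite{santalo} that no value of $k$ forces the whole family to have a transversal, and so one studies the following two quantities.
\begin{itemize}
\item $h(d,k)$ is the least $m$ such that every family with the $T(k)$-property can be {\em pierced} by $m$ hyperplanes, meaning that each member meets one of them.
\item $\alpha_d(k)$ is the largest $\alpha$ such that for every family $\F$ with the $T(k)$-property, some hyperplane meets at least $\alpha|\F|$ members.
\end{itemize}

Eckhoff \cite{eckhoff73,eckhoff93} proved that $h(2,4)=2$ and $3\le h(2,3)\le4$. In 2020 McGinnis \cite{mcginnis} applied the KKM theorem to a pair of moving chords of a circle in order to treat the planar $(4,3)$-problem. With this method McGinnis and Zerbib \cite{mz} confirmed Eckhoff's conjecture that $h(2,3)=3$.

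In higher dimensions, Alon and Kalai \cite{ak} proved in 1995 that $h(d,d+1)$ is finite. Their proof combines a fractional Helly theorem with weak nets for hyperplanes. To our knowledge, no upper bound subexponential in $d$ has been published. We show that the growth is polynomial.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that for $d<k\le 2d$,
$$h(d,k)\le \frac{C\,d^{5/2}}{k-d}.$$
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that for $d<k\le e^{cd}$,
$$h(d,k)\ge \frac{c\,d^{3/2}}{\sqrt{\ln(2k/d)}}.$$
\end{theorem}

Since $h(d,k)$ is non-increasing in $k$, these give $h(d,\lceil\gamma d\rceil)=\Theta(d^{3/2})$ for every fixed $\gamma>1$, and $h(d,k)=d^{3/2+o(1)}$ whenever $2d\le k\le\exp(d^{o(1)})$. For $k=d+1$ they place the exponent between $3/2$ and $5/2$, and we do not determine it.

The study of $\alpha_2(k)$ was started in 1980 by Katchalski and Liu \cite{kl}, who showed that it tends to $1$. The best bounds that we know of are those of Holmsen \cite{holmsen},
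$$\Big(\frac{2}{k(k-1)}\Big)^{1/(k-2)}\le\alpha_2(k)\le\frac{k-2}{k-1}.$$
They leave $1-\alpha_2(k)$ between about $1/k$ and $2(\ln k)/k$. We find the order and the leading constant, in every dimension.

\begin{theorem}\label{fraction}
For fixed $d\ge 2$ and $k\to\infty$,
$$\alpha_d(k)=1-\frac{(d-1)\ln k+O(\ln\ln k)}{k}.$$
\end{theorem}

The proof of Theorem \ref{upper} rests on the idea of \cite{mcginnis}: each point of a simplex determines a system of cuts, and the KKM theorem selects the system. In \cite{mcginnis,mz} the coordinates of the point are lengths of arcs of a circle. Here they are weights on the members of the family, and they move a fixed arrangement of hyperplanes by a projective map. The normalization we use is related to Forster's radial isotropic position \cite{forster}. The other two proofs are not topological: Theorem \ref{lower} comes from volume estimates, and Theorem \ref{fraction} from random sampling and a construction in the dual space.

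We will need the following three results. Write $\Delta^{n-1}$ for the simplex with vertices $e_1,\dots,e_n$.

\begin{theorem}[The KKM theorem \cite{kkm}]\label{kkm}
Suppose that $A_1,\dots,A_n$ are open subsets of $\Delta^{n-1}$, and that each $x\in\Delta^{n-1}$ lies in some $A_i$ with $x_i>0$. Then the sets $A_i$ have a common point.
\end{theorem}

\begin{theorem}[Batson, Spielman and Srivastava \cite{bss}]\label{bss}
Suppose that the identity matrix $I$ of $\R^N$ is a non-negative combination of $v_1v_1^T,\dots,v_rv_r^T$, and let $k>N$ be an integer. Then there are $s_1,\dots,s_r\ge0$, at most $k$ of them non-zero, such that
$$I\preceq\sum_i s_iv_iv_i^T\preceq\kappa^2I,\qquad\text{where }\kappa=\frac{\sqrt k+\sqrt N}{\sqrt k-\sqrt N}.$$
\end{theorem}

\begin{theorem}[Carl and Pajor \cite{cp}, Gluskin \cite{gluskin}; see also \cite{bp}]\label{slabs}
There is an absolute constant $0<c_0\le1$ such that for $k\ge d$ and any $x_1,\dots,x_k$ in the unit ball of $\R^d$,
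$$\vol\{f\in\R^d: |\ip{f}{x_i}|\le1\text{ for all }i\}\ge\Big(\frac{c_0}{\sqrt{\ln(2k/d)}}\Big)^d.$$
\end{theorem}

\section{Applying the KKM theorem}\label{sec:kkm}
This section contains the proof of Theorem \ref{upper}. Put $N=d+1$, and let $d<k\le2d$.

We first construct the arrangement that will be moved. Its cells must be narrow cones. We obtain them by quantizing the angles of random planar projections, a device that is used in signal processing \cite{boufounos}.

\begin{lemma}\label{arr}
For $0<\delta\le1$ there is a set $U\subset\R^N$ of $O(N/\delta)$ vectors with the following property. If $v,w$ are unit vectors and $\ip uv\ip uw\ge0$ for all $u\in U$, then $\dist(v,\R w)\le\delta$.
\end{lemma}
\begin{proof}
Let $m=C_1N$, where $C_1$ is a large absolute integer. Take independent standard Gaussian vectors $a_1,b_1,\dots,a_m,b_m\in\R^N$, and put
$$z_j(v)=(\ip{a_j}v,\ip{b_j}v)\in\R^2,\qquad \Psi(v,w)=\frac1m\sum_{j=1}^m|\det(z_j(v),z_j(w))|.$$
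By the standard bound on the norm of a Gaussian matrix, with probability at least $3/4$ we have
\begin{equation}\label{op}
\frac1m\sum_j|z_j(v)|^2\le9|v|^2\quad\text{for all }v.
\end{equation}
The function $\Psi$ is a seminorm in each argument, and (\ref{op}) implies $\Psi(v,w)\le9|v||w|$.

For a fixed orthonormal pair $v,w$, the $m$ absolute determinants are independent exponential variables of mean $1$. Hence $\Psi(v,w)\ge1/2$ except with probability $e^{-\Omega(m)}$. There is a set of $e^{O(N)}$ orthonormal pairs that approximates every orthonormal pair to within $1/72$ in each argument. If $C_1$ is large, we can therefore fix an outcome in which (\ref{op}) holds and $\Psi\ge 1/2-18/72=1/4$ on all orthonormal pairs. Subtracting a multiple of $w$ from $v$ does not change $\Psi(v,w)$, so
$$\Psi(v,w)\ge\tfrac14\dist(v,\R w)\quad\text{for all unit vectors }v,w.$$

Let $L=\lceil36\pi/\delta\rceil$, and let $U$ consist of the vectors $\cos(\pi l/L)a_j+\sin(\pi l/L)b_j$ with $0\le l<L$ and $1\le j\le m$. Suppose that $v,w$ are as in the statement. Then none of $L$ equally spaced lines through the origin of $\R^2$ strictly separates $z_j(v)$ from $z_j(w)$. So either one of these vectors is zero, or the angle between them is at most $\pi/L$. In both cases $|\det(z_j(v),z_j(w))|\le(\pi/L)|z_j(v)||z_j(w)|$. By (\ref{op}) and the Cauchy--Schwarz inequality, $\Psi(v,w)\le9\pi/L\le\delta/4$.
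\end{proof}

\begin{lemma}\label{select}
Let $V\subset\R^N$ be a compact set of unit vectors, and suppose that $I=\int_Vvv^T\,d\nu(v)$ for a positive measure $\nu$. Then there are $v_1,\dots,v_k\in V$, not necessarily distinct, such that every unit vector $f$ satisfies
$$\max_l|\ip f{v_l}|\ge\frac{k-d}{12N^{3/2}}.$$
\end{lemma}
\begin{proof}
Taking traces gives $\nu(V)=N$.

{\bf Case 1.} $k=N$. Choose $v_1,\dots,v_N\in V$ with the largest absolute determinant. By Cramer's rule, every $v\in V$ is a combination of them with coefficients in $[-1,1]$. Since $\int\ip fv^2d\nu=1$, some $v\in V$ has $|\ip fv|\ge N^{-1/2}$. Hence $|\ip f{v_l}|\ge N^{-3/2}$ for some $l$.

{\bf Case 2.} $k>N$. By Carath\'eodory's theorem, $I$ is a non-negative combination of finitely many matrices $vv^T$ with $v\in V$. Theorem \ref{bss} gives $v_1,\dots,v_k\in V$ and weights $s_l\ge 0$ such that $\sum s_l\le\kappa^2N$, while $\sum s_l\ip f{v_l}^2\ge1$ for every unit vector $f$. As $k\le 2N$, we get
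$$\max_l|\ip f{v_l}|\ge\frac1{\kappa\sqrt N}=\frac{k-N}{(\sqrt k+\sqrt N)^2\sqrt N}\ge\frac{k-N}{6N^{3/2}}\ge\frac{k-d}{12N^{3/2}}.$$
\end{proof}

Now let $\F=\{K_1,\dots,K_n\}$ have the $T(k)$-property. For every subfamily of size at most $k$, fix a transversal and mark one of its points in each member of the subfamily. Shrinking each set to the convex hull of its marked points preserves the $T(k)$-property, so it suffices to treat compact sets. We may further assume that the sets have non-empty interior. Indeed, we can pierce their closed $\eta$-neighborhoods and let $\eta\to0$, because the hyperplanes meeting a fixed closed ball form a compact space.

For $p\in\R^d$ write $\hat p=(p,1)\in\R^N$. To a point $x\in\Delta^{n-1}$ we assign the matrix and the map
$$Q_x=\sum_{i=1}^nx_i\int_{K_i}\hat p\,\hat p^T\,dp,\qquad v_x(p)=\frac{Q_x^{-1/2}\hat p}{|Q_x^{-1/2}\hat p|}.$$
Each of the integrals is positive definite. Thus $v_x(p)$ is defined and continuous for all $x$ and $p$.

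Take $U$ from Lemma \ref{arr} with $\delta=(k-d)/(13N^{3/2})$. For $u\in U$, the function $p\mapsto\ip u{Q_x^{-1/2}\hat p}$ is affine. Let $\mathcal H_x$ consist of the zero sets of those among these functions that are not constant. It contains at most $|U|=O(d^{5/2}/(k-d))$ hyperplanes.

Let $A_i$ be the set of $x\in\Delta^{n-1}$ for which there are $u\in U$ and $p,p'\in K_i$ with
$$\ip u{v_x(p)}<0<\ip u{v_x(p')}.$$
The set $A_i$ is open. If $x\in A_i$, then some hyperplane of $\mathcal H_x$ meets $K_i$.

\begin{lemma}\label{cover}
Every $x\in\Delta^{n-1}$ lies in some $A_i$ with $x_i>0$.
\end{lemma}
\begin{proof}
Let $V$ be the union of the sets $v_x(K_i)$ with $x_i>0$. The identity
$$I=\sum_ix_i\int_{K_i}|Q_x^{-1/2}\hat p|^2\,v_x(p)v_x(p)^T\,dp$$
shows that Lemma \ref{select} applies to $V$. Let $v_1,\dots,v_k$ be the vectors it provides, say $v_l\in v_x(K_{i_l})$ with $x_{i_l}>0$.

The sets $K_{i_1},\dots,K_{i_k}$ have a transversal $\{p:\ip g{\hat p}=0\}$. Let $f$ be the unit vector in the direction of $Q_x^{1/2}g$. Then each $v_x(K_{i_l})$ contains a vector $w_l$ orthogonal to $f$. If $x\notin A_{i_l}$, then $\ip u{v_l}\ip u{w_l}\ge0$ for all $u\in U$, and Lemma \ref{arr} gives
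$$|\ip f{v_l}|\le\dist(v_l,\R w_l)\le\delta<\frac{k-d}{12N^{3/2}}.$$
By the choice of $v_1,\dots,v_k$, this cannot hold for all $l$.
\end{proof}

By Lemma \ref{cover} and Theorem \ref{kkm}, some $x$ lies in every $A_i$. The hyperplanes of $\mathcal H_x$ then pierce $\F$, which proves Theorem \ref{upper}.

\section{Forcing many hyperplanes}
We now prove Theorem \ref{lower}, with $c=(c_0/50)^2$. Put
$$t=\Big\lfloor\frac{c_0\,d^{3/2}}{50\sqrt{\ln(2k/d)}}\Big\rfloor.$$
The assumption $k\le e^{cd}$ implies that $t\ge d$ and $k<2^d$. Let $B$ be the closed unit ball of $\R^d$, whose volume $\omega$ is at most $(2\pi e/d)^{d/2}$. Let $\G$ be the collection of all centrally symmetric convex bodies in $B$, with arbitrary centers, of volume at least $\omega(d/(6t))^d$.

\begin{lemma}\label{miss}
For any $t$ hyperplanes, some member of $\G$ meets none of them.
\end{lemma}
\begin{proof}
The hyperplanes cut space into at most $\sum_{i\le d}\binom ti\le(et/d)^d$ open cells. So one of the cells contains a convex body $L\subset B$ of volume at least $\omega(d/(3t))^d$. We symmetrize it by the classical averaging argument. Since
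$$\int_L\vol\big(L\cap(2x-L)\big)\,dx=2^{-d}\vol(L)^2,$$
for some $x\in L$ the body $L\cap(2x-L)$ has volume at least $2^{-d}\vol(L)$. This body belongs to $\G$.
\end{proof}

\begin{lemma}\label{tk}
Any $k$ members of $\G$ have a transversal.
\end{lemma}
\begin{proof}
Write the members as $x_i+P_i$, with $x_i\in B$ and $P_i=-P_i$. Let $P_i^\circ$ be the polar body of $P_i$. The Blaschke--Santal\'o inequality $\vol(P_i)\vol(P_i^\circ)\le\omega^2$ gives
$$\sum_{i=1}^k\vol(P_i^\circ)\le k\,\omega\Big(\frac{6t}d\Big)^d<\Big(\frac{50t}{d^{3/2}}\Big)^d\le\Big(\frac{c_0}{\sqrt{\ln(2k/d)}}\Big)^d.$$
By Theorem \ref{slabs}, there is a vector $f$ outside every $P_i^\circ$ such that $|\ip f{x_i}|\le1$ for all $i$. The functional $\ip f\cdot$ takes all values of $[-1,1]$ on $P_i$, so it vanishes somewhere on $x_i+P_i$. Thus $f^\perp$ is a transversal.
\end{proof}

The $t$-tuples of hyperplanes meeting $B$ form a compact space, and the tuples missing a given member of $\G$ form an open set. By Lemma \ref{miss}, some finite part of $\G$ therefore cannot be pierced by $t$ hyperplanes. By Lemma \ref{tk} it has the $T(k)$-property. Hence $h(d,k)\ge t+1$, and Theorem \ref{lower} follows.

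\section{Piercing most of the family by one hyperplane}
It remains to prove Theorem \ref{fraction}. In this section implied constants may depend on $d$.

\subsection{Preliminary definitions}
Identify $\varphi\in\R^{d+1}$ with the affine function $p\mapsto\ip\varphi{\hat p}$, and order $\R^{d+1}$ lexicographically. For a compact convex set $K$ and a sign $s=\pm1$, let $W(K,s)$ be the closed convex set of all $\varphi$ with $s\varphi\ge0$ on $K$.

\begin{definition}
Let $\G$ be a family of compact convex sets. Take a proper face of the cube $[-1,1]^{d+1}$ and intersect it with at most $d$ sets $W(K,s)$, where $K\in\G$. If the intersection is non-empty and its largest element is a non-constant function, we call the zero set of this function a {\em candidate} of $\G$.
\end{definition}

We also use point--hyperplane duality. To a point $(\xi,\eta)\in\R^{d-1}\times\R$ we assign the non-vertical hyperplane
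$$H(\xi,\eta)=\{(u,z)\in\R^{d-1}\times\R: z+\eta=\ip\xi u\}.$$
A point $p$ lies above, on or below $H(y)$ exactly when $y$ lies above, on or below $H(p)$, respectively.

\subsection{Two lemmas}
\begin{lemma}\label{cand}
If a non-empty family $\G$ of compact convex sets has a transversal, then one of its candidates is a transversal.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $\varphi$ on the boundary of the cube that vanish somewhere on each member of $\G$. It is compact and non-empty, and it contains no constant function. Let $\Phi$ be a face of least dimension meeting $Z$, and let $\varphi$ be the smallest element of $Z\cap\Phi$. Then $\varphi$ is in the relative interior of $\Phi$. Let $W_1,\dots,W_r$ be the sets $W(K,s)\cap\Phi$, with $K\in\G$, that contain $\varphi$. Put $W_0=\{\psi\in\Phi:\psi>\varphi\}$, which is convex.

We claim that $W_0\cap W_1\cap\dots\cap W_r=\emptyset$. Suppose that $\psi$ lies in this intersection. For small $\lambda>0$, the point $\varphi_\lambda=\varphi-\lambda(\psi-\varphi)$ is in $\Phi$ and is smaller than $\varphi$, so it is not in $Z$. Hence there are $K\in\G$ and a sign $s$ such that $s\varphi_\lambda>0$ on $K$ for arbitrarily small values of $\lambda$. It follows that $\varphi\in W(K,s)$, and therefore $\psi\in W(K,s)$. But $\varphi$ lies strictly between $\varphi_\lambda$ and $\psi$, so $s\varphi>0$ on $K$. This contradicts $\varphi\in Z$.

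Since $\dim\Phi\le d$, Helly's theorem gives at most $d+1$ of the sets $W_i$ with empty intersection. One of them is $W_0$, because all the others contain $\varphi$. So $\varphi$ is the largest element of $\Phi$ lying in the remaining ones, and its zero set is a candidate.
\end{proof}

The next lemma is the heart of the example. For $j=2$, it places $q$ points on each of $M$ edges of a convex polygon. A convex set can then contain one freely chosen point from each edge, while $O(M)$ convex sets cover everything off the edges.

\begin{lemma}\label{scheme}
Let $M,q\ge2$ and $1\le j\le d$. There exist
\begin{itemize}
\item a set $X=\{x(a,b):a\in[M]^{j-1},\,b\in[q]\}\subset\R^j$,
\item a collection $\B$ of $O(M)$ open convex sets in $\R^j$, and
\item an open convex set $C_\sigma\subset\R^j$ for each function $\sigma:[M]^{j-1}\to[q]$,
\end{itemize}
with the following properties.
\begin{enumerate}
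\item[(i)] The members of $\B$ are disjoint from $X$, and $x(a,b)\in C_\sigma$ only if $\sigma(a)=b$.
\item[(ii)] For each point $y\notin\bigcup\B$ there is a pair $(a,b)$ such that $y\in C_\sigma$ whenever $\sigma(a)=b$.
\item[(iii)] Suppose that $j\ge2$, that $\Omega\subset\R^j$ is bounded, and that $C$ is a member of $\B$ or some $C_\sigma$. Then one can pass a non-vertical hyperplane through each point of $X\setminus C$ so that $C\cap\Omega$ lies strictly above all of them or strictly below all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=1$ there is a single index $a$, so $\sigma$ is an element of $[q]$. Take $x(a,b)=b$, $C_\sigma=(\sigma-1,\sigma+1)$ and $\B=\{(-\infty,1),(q,\infty)\}$.

Let $j\ge2$, and let $X'$, $\B'$ and $C'_\sigma$ be the objects in $\R^{j-1}$. After scaling, $X'\subset[-1/4,1/4]^{j-1}$. Put $D=[-1/3,1/3]^{j-1}$. For $i\in[M]$ define
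$$D_i=D+ie_1,\qquad g_i(\xi)=2i\xi_1-i^2,\qquad \iota_i(y)=\big(y+ie_1,\;g_i(y+ie_1)\big)\in\R^j.$$
If $\xi\in D_i$ and $l\ne i$, then
\begin{equation}\label{gap}
g_i(\xi)-g_l(\xi)=(\xi_1-l)^2-(\xi_1-i)^2\ge1/3.
\end{equation}
Set $x((i,a),b)=\iota_i(x'(a,b))$. By (\ref{gap}), $X$ lies on the graph of $g=\max_ig_i$.

Given open convex sets $P_1,\dots,P_M\subset\R^{j-1}$, we glue them as follows. For each $i\in[M]$ and each $x\in X'\setminus P_i$, choose an affine function $\lambda$ that vanishes at $x$ and is positive on $P_i$. Form the open halfspace
$$\{(\xi,\eta):\lambda(\xi-ie_1)+\Lambda(\eta-g_i(\xi))>0\},$$
where $\Lambda>0$. It lies above a non-vertical hyperplane through $\iota_i(x)$, and it contains $\iota_i(P_i)$. By (\ref{gap}), for large $\Lambda$ it also contains $\iota_l(D)$ for all $l\ne i$. Let $[P_1,\dots,P_M]$ be the intersection of all these halfspaces. This open convex set contains each $\iota_i(P_i\cap D)$. For $x\in X'$, it contains $\iota_i(x)$ if and only if $x\in P_i$.

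Define $C_\sigma=[C'_{\sigma(1,\cdot)},\dots,C'_{\sigma(M,\cdot)}]$. Let $\B$ consist of the following $|\B'|+O(M)$ sets:
\begin{enumerate}
\item[(a)] the sets $[P,\dots,P]$ for $P\in\B'$;
\item[(b)] the set $\{\eta>g(\xi)\}$ and the $M$ halfspaces $\{\eta<g_i(\xi)\}$;
\item[(c)] the sets $S\times\R$, where $S$ runs over the $M-1$ open slabs between consecutive cubes $D_i$ and the $2(j-1)$ open halfspaces beyond the facets of the bounding box of $\bigcup D_i$.
\end{enumerate}
Property (i) follows from the construction.

A point outside the sets in (b) and (c) has the form $\iota_i(y)$ with $y\in D$. If it is also outside the sets in (a), then $y\notin\bigcup\B'$. The induction hypothesis gives a pair $(a,b)$ for $y$, and the pair $((i,a),b)$ satisfies (ii) for $\iota_i(y)$.

For a glued set, the hyperplanes required in (iii) are the ones used to define it. For $\{\eta>g(\xi)\}$ we use the graphs of the functions $g_i$, and for $\{\eta<g_i(\xi)\}$ we use translates of the graph of $g_i$. Finally, a set in (c) is at positive distance from some vertical hyperplane through any given point of $X$. A small tilt of this hyperplane about the point leaves the part of the set in $\Omega$ strictly above it.
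\end{proof}

\subsection{Proof of Theorem \ref{fraction}}
The probabilistic steps below are modeled on standard arguments for $\varepsilon$-nets; compare \cite{cf,kpw}. Let $k$ be large.

\medskip\noindent
{\bf The lower bound on $\alpha_d(k)$.} Put $\varepsilon=((d-1)\ln k+2\ln\ln k)/k$. Suppose that $\F$ has the $T(k)$-property and that every hyperplane misses at least $\varepsilon|\F|$ members. As in Section \ref{sec:kkm}, we may shrink the members to compact sets.

Draw $K_1,\dots,K_{3k}$ from $\F$ independently and uniformly. A candidate of this sample is specified by a face of the cube, at most $d$ positions in the sample, and signs. There are $O(k^d)$ specifications. The hyperplane given by a specification is independent of the sets in the other positions. So it exists and meets all of $K_1,\dots,K_s$ with probability at most $e^{-\varepsilon(s-d)}$.

Take $s=k-\lceil k/\ln k\rceil$. Since $\varepsilon(k-s+d)=O(1)$, the expected number of candidates meeting all of $K_1,\dots,K_s$ is
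$$O(k^de^{-\varepsilon k})=O(k/\ln^2k).$$
The expected number meeting all $3k$ sets is $O(k^{d-3(d-1)})=o(1)$. We may therefore fix a sample for which the first number is at most $k/\ln k$ and the second is zero.

Start with $K_1,\dots,K_s$. For each candidate meeting all of them, add a member of the sample that it misses. The resulting subfamily has at most $k$ members. Its candidates are candidates of the sample, so none of them is a transversal. This contradicts Lemma \ref{cand}, and hence $\alpha_d(k)\ge1-\varepsilon$.

\medskip\noindent
{\bf The upper bound on $\alpha_d(k)$.} Put
$$\theta=(d-1)\ln k-(2d+1)\ln\ln k,\qquad q=\lceil k/\theta\rceil+1,\qquad M=\lfloor q/\ln q\rfloor.$$
Thus $q=\Theta(k/\ln k)$ and $M=\Theta(k/\ln^2k)$. Apply Lemma \ref{scheme} with $j=d$, and choose $R$ with $X\subset[-R,R]^d$.

The $d$ vertical segments $\{0\}\times[-R,R]$ and $\{e_i\}\times[-2R,2R]$, $1\le i<d$, meet $H(x)$ for every $x\in X$. Conversely, a hyperplane meeting all these segments is non-vertical and equals $H(y)$ for some $y\in\Omega=[-3R,3R]^d$.

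Let $C$ be a member of $\B$ or some $C_\sigma$. Write the hyperplanes given by (iii) as $H(p_x)$, for $x\in X\setminus C$, and let $K(C)$ be the convex hull of the points $p_x$. By duality,
\begin{equation}\label{dual}
H(x)\text{ meets }K(C)\text{ for }x\in X\setminus C,\qquad H(y)\text{ misses }K(C)\text{ for }y\in C\cap\Omega.
\end{equation}
Call the $d$ segments and the sets $K(C)$ with $C\in\B$ {\em auxiliary}. There are $O(M)$ auxiliary sets, and each of them meets $H(x)$ for all $x\in X$.

Choose $q^3$ functions $\sigma:[M]^{d-1}\to[q]$ independently and uniformly. We claim that with probability $1-o(1)$ the following two statements hold.
\begin{enumerate}
\item[(A)] For every pair $(a,b)$, at least $(1-q^{-1/2})q^2$ of the functions have $\sigma(a)=b$.
\item[(B)] For any $k$ of the functions, there is a pair $(a,b)$ such that none of them has $\sigma(a)=b$.
\end{enumerate}
By Chernoff's inequality, (A) fails with probability at most $q^de^{-q/2}$.

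For (B), fix $k$ of the functions. They all avoid a given pair $(a,b)$ with probability
$$\rho=(1-1/q)^k\ge e^{-k/(q-1)}\ge e^{-\theta}.$$
For fixed $a$, their values are $k$ balls thrown independently into $q$ bins, and the numbers of balls in the bins are negatively associated \cite{dr}. So all the bins are occupied with probability at most $(1-\rho)^q$. Different indices $a$ are independent. Hence (B) fails with probability at most $q^{3k}\exp(-M^{d-1}qe^{-\theta})$. This is $o(1)$, because $M^{d-1}qe^{-\theta}=\Theta(k\ln^2k)$.

Fix functions satisfying (A) and (B). Let $\F$ consist of the $q^3$ corresponding sets $K(C_\sigma)$ and of $q^2$ copies of each auxiliary set. Then $|\F|=(1+O(1/\ln k))q^3$. By (B), (i) and (\ref{dual}), any $k$ members of $\F$ meet a common hyperplane $H(x(a,b))$. So $\F$ has the $T(k)$-property.

Consider an arbitrary hyperplane. If it misses an auxiliary set, then it misses at least $q^2$ members of $\F$. Otherwise it equals $H(y)$ for some $y\in\Omega\setminus\bigcup\B$. In this case (ii), (A) and (\ref{dual}) show that it misses at least $(1-q^{-1/2})q^2$ members. Therefore
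$$1-\alpha_d(k)\ge\frac{1-O(1/\ln k)}q=\frac{\theta-O(1)}k.$$
If distinct members are desired, one can replace the sets by their closed neighborhoods of distinct small radii. By compactness, the lower bound on the number of missed sets persists. This completes the proof of Theorem \ref{fraction}.

\end{document}
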